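\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{problem}[theo]{Problem}
\newenvironment{proof}{\noindent {\sc Proof}.}{\phantom{a} \hfill \framebox[2.2mm]{ } \bigskip}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{On the directed Oberwolfach problem with variable cycle lengths for equipartite digraphs, tournaments, \\ and other dense digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a sufficient condition, in terms of fractional cycle decompositions, for a large dense regular digraph to decompose into prescribed directed 2-factors with arbitrary cycle lengths. We deduce that such a decomposition exists in each of the following cases: (i) the digraph is $K_{n[m]}^*$ with $n\ge 3$, and a fixed positive proportion of each factor lies on cycles of length at least 5; (ii) the digraph is a regular tournament, and all cycles have length at least 36; and (iii) the digraph has linear degree and a spectral gap, and all cycles are longer than a constant. The last two results extend the theorem of K\"uhn and Osthus on Kelly's conjecture from Hamilton cycles to cycles of bounded length.
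\end{abstract}

\section{Introduction}

In 1967, Ringel asked for a schedule of meals at which $N$ guests occupy round tables of given sizes and every two guests are neighbours exactly once. This is the Oberwolfach problem. It amounts to decomposing $K_N$ into copies of a given 2-factor, and it was solved for all large $N$ by Glock, Joos, Kim, K\"uhn, and Osthus \cite{GloJoo}. In the directed version \cite{BurSaj}, each guest must have each other guest on the right exactly once; see \cite{BurDanLac,KadSaj} for recent constructions.

More generally, let $G$ be a $d$-regular digraph of order $N$, and let $F_1,\ldots,F_d$ be {\em directed 2-factors} of order $N$, that is, disjoint unions of directed cycles of length at least 2. An {\em $(F_1,\ldots,F_d)$-factorization} of $G$ is a decomposition of $G$ into copies of $F_1,\ldots,F_d$. The most general published result requires $G$ to be {\em $(\eps,h)$-typical}: any $h$ or fewer vertices must have as many common neighbours, in any prescribed directions, as in a random digraph of the same density, up to a factor $1\pm\eps$ for each vertex.

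\begin{theo}{\rm \cite{KeeSta}}\label{thm:KS}
For every $\delta>0$ there are $\eps,h,N_0$ such that every $(\eps,h)$-typical $d$-regular digraph of order $N\ge N_0$ with $d>\delta N$ admits an $(F_1,\ldots,F_d)$-factorization for all directed 2-factors $F_1,\ldots,F_d$ without 2-cycles.
\end{theo}

Two natural families of host digraphs lie outside this theorem. The first consists of the complete symmetric equipartite digraphs $K_{n[m]}^*$ with a bounded number $n$ of parts of size $m$. Franceti\'c and \v Sajna posed the directed Oberwolfach problem for these digraphs. Building on Liu's undirected result \cite{Liu}, they settled most instances in which all cycles have the same length.

\begin{theo}{\rm \cite{FraSaj}}
Let $m,n,t\ge 2$, where $t|mn$, and $t$ is even if $n=2$. Then $K_{n[m]}^*$ decomposes into $\vec C_t$-factors if $m(n-1)$ is even; if $\gcd(n,t)\notin\{1,3\}$; if $\gcd(n,t)=1$ and 4 or 6 divides $n$; and if $\gcd(n,t)=3$ and either $n\ne 6$ or $m$ has a prime factor at most 37.
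\end{theo}

The second family consists of the regular tournaments. Kelly conjectured in 1968 that they decompose into directed Hamilton cycles. K\"uhn and Osthus proved this for large orders, as a consequence of the following result (the terms are defined in Section~2).

\begin{theo}{\rm \cite{KuhOst}}\label{thm:KO}
For every $\delta>0$ there is $\tau>0$ such that, for every $\nu>0$, each sufficiently large regular robust $(\nu,\tau)$-outexpander of order $N$ and degree at least $\delta N$ decomposes into directed Hamilton cycles.
\end{theo}

We know of no published factorization theorem for arbitrary regular tournaments that allows cycles of bounded length. For undirected hosts of large minimum degree, see the conjecture in \cite{GloJoo} and the recent progress in \cite{DelPos2}. We study the following problem.

\begin{problem}\label{prob}{\rm
Determine when a dense regular digraph, in particular $K_{n[m]}^*$ or a regular tournament, admits an $(F_1,\ldots,F_d)$-factorization.}
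\end{problem}

Let $\lambda(G)$ denote the second largest singular value of the adjacency matrix of $G$, divided by $d$. Our main result is the following.

\begin{theo}\label{thm:main}
For every $\delta>0$ there are $\eps>0$, $g$, and $N_0$ with the following property. Let $G$ be a $d$-regular digraph of order $N\ge N_0$, and let $F_1,\ldots,F_d$ be directed 2-factors of order $N$. Assume one of the following.
\begin{enumerate}[(i)]
\item $G=K_{n[m]}^*$ with $n\ge 3$, and each $F_w$ has at least $\delta N$ vertices on cycles of length at least 5.
\item $G$ is a tournament, and each $F_w$ has no 2-cycle and at most $\eps N$ vertices on cycles of length less than 36.
\item $d\ge\delta N$, $\lambda(G)\le 1-\delta$, and no $F_w$ has a cycle of length less than $g$.
\end{enumerate}
Then $G$ admits an $(F_1,\ldots,F_d)$-factorization.
\end{theo}

Case (iii) covers the digraphs in Theorem~\ref{thm:KO}. Some restriction on short cycles is necessary in all three cases; for instance, 36 cannot be replaced by 5 (Proposition~\ref{pro:obstr}).

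All three cases follow from one theorem. We say that $G$ is {\em $(k,\alpha)$-linked} if for all vertices $x,z$, not necessarily distinct, and each of the $2^k$ ways of declaring $k$ steps to be forward or backward, there are at least $\alpha N^{k-1}$ walks from $x$ to $z$ with this pattern. A length $\ell$ is {\em $\alpha$-abundant} if $G$ has at least $(\alpha N)^\ell$ closed directed walks of length $\ell$. It is {\em $\alpha$-balanced} if these walks carry a probability distribution, with all probabilities between $(\alpha/N)^\ell$ and $(\alpha N)^{-\ell}$, under which every step is a uniformly random arc. Thus a balanced length is one for which $G$ has a fractional decomposition with comparable weights.

\begin{theo}\label{thm:gen}
For every even $k\ge 2$ and every $0<\alpha<1$ there are $\eps>0$ and $N_0$ with the following property. Let $G$ be a $(k,\alpha)$-linked $d$-regular digraph of order $N\ge N_0$. Let $F_1,\ldots,F_d$ be directed 2-factors of order $N$ such that, in each of them,
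\begin{enumerate}[(1)]
\item at least $\alpha N$ vertices lie on cycles of length greater than $k^2$; and
\item all cycle lengths are $\alpha$-abundant, and all but at most $\eps N$ vertices lie on cycles of $\alpha$-balanced length.
\end{enumerate}
Then $G$ admits an $(F_1,\ldots,F_d)$-factorization.
\end{theo}

Several ideas in the proof come from earlier work. Recording a pair (vertex, factor) as an element to be covered follows Keevash and Staden \cite{KeeSta}. Absorbing every possible leftover in a random reserve by means of bounded configurations is the strategy of refined absorption, due to Delcourt and Postle \cite{DelPos}. Our trades play the role of the transformers in \cite{BarKuh}, and the correction of a fractional solution is modelled on the boosting in \cite{GloKuh}. These tools were developed for nearly complete or quasirandom hosts. We construct the versions we need directly, using neither the regularity lemma nor existence theorems for designs.

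Section 2 collects terminology and tools. In Section 3 we show that all large lengths are balanced, and give two obstructions. Section 4 recasts Problem~\ref{prob} as an exact covering problem, and Section 5 constructs trades for it. In Section 6 we build an absorber, and in Section 7 we cover the remaining elements. Section 8 completes the proofs and lists the cases that remain open.

\section{Prerequisites}

Digraphs have no loops or parallel arcs, but may contain a pair of opposite arcs, called a {\em digon}. A digraph is {\em $d$-regular} if all in- and outdegrees equal $d$. It is a {\em robust $(\nu,\tau)$-outexpander} if for every vertex set $U$ with $\tau N<|U|<(1-\tau)N$, at least $|U|+\nu N$ vertices have at least $\nu N$ in-neighbours in $U$.

For a $d$-regular digraph $G$ with vertex set $V$, let $P$ be its adjacency matrix divided by $d$, and let $J$ be the matrix with all entries $1/N$. Put
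$$S=P-J,\qquad \lambda=\lambda(G)=\|S\|,\qquad b=N/d-1,$$
where $\|\cdot\|$ is the operator norm. We write $\|\cdot\|_\infty$ for the largest absolute value of an entry. The rows and columns of $S$ have sum 0 and squared length $b/N$. Hence
\begin{equation}\label{eq:entry}
\|S_1S_2\cdots S_j\|_\infty\le b\lambda^{j-2}/N \qquad \mbox{for } j\ge 2 \mbox{ and } S_1,\ldots,S_j\in\{S,S^T\}.
\end{equation}

We use Chernoff's bound and the bounded differences inequality \cite{McD}. The latter states that if changing the $i$-th of some independent variables changes a function $f$ by at most $c_i$, then $|f-\EE f|\ge t$ with probability at most $2\exp(-2t^2/\sum c_i^2)$. If $f$ depends instead on a bounded number of independent random permutations of $V$, and a transposition changes it by at most $c$, the bound is $2\exp(-\Omega(t^2/(Nc^2)))$. We also need a case of a theorem of Ehard, Glock, and Joos.

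\begin{theo}{\rm \cite{EhaGloJoo}}\label{thm:EGJ}
Let $r\ge 2$, let $\zeta=1/(100r^2)$, and let $\Delta$ be sufficiently large. Let $H$ be an $r$-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\zeta^2})$ edges. Given at most $\exp(\Delta^{\zeta^2})$ non-negative functions $f$ on its edges, each satisfying $f(H)\ge\Delta^{3/2}\max f$, there is a matching $M$ with $f(M)=(1\pm\Delta^{-\zeta})f(H)/\Delta$ for all of them.
\end{theo}

Here $f(H)$ and $f(M)$ denote sums over the edges.

\begin{lemma}\label{lem:flow}
For every $s\ge1$ there is an oriented graph $\Gamma_s$ on $s$ vertices, with degrees bounded by an absolute constant, whose incidence matrix $D$ has the following properties.
\begin{enumerate}[(a)]
\item Every integer vector $f$ with sum 0 equals $Dy$ for an integer vector $y$ with $\|y\|_\infty\le\|f\|_\infty$.
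\item Every integer vector $y$ with $Dy=0$ and $\|y\|_\infty\le t$ is a sum of $t$ vectors in the kernel of $D$ with entries in $\{0,\pm1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a graph of bounded degree in which at least $|U|$ edges leave each set $U$ of at most $s/2$ vertices \cite{Bol}, and orient it arbitrarily. Then (a) follows from the max-flow min-cut theorem. For (b), the integrality theorem for circulations lets us round $y/t$ up or down entrywise to an integer circulation $y_1$. Then $\|y-y_1\|_\infty\le t-1$, and we use induction.
\end{proof}

\section{Factorizations of dense digraphs: first observations}

\begin{lemma}\label{lem:linked}
Let $k$ be even and let $G$ be $(k,\alpha)$-linked. Then $d\ge\alpha N$ and $\lambda^k\le1-\alpha$. Moreover, any two vertices are joined by at least $\alpha^{j-k+1}N^{j-1}$ walks with any given pattern of length $j\ge k$.
\end{lemma}

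\begin{proof}
We have $d^{k-1}\ge\alpha N^{k-1}$, so $d\ge \alpha N$. For longer patterns, choose the first $j-k$ steps freely. Finally, $(PP^T)^{k/2}-\alpha J$ is non-negative with row and column sums $1-\alpha$, so its norm is at most $1-\alpha$.
\end{proof}

The ends of a long random walk are nearly independent. The next lemma makes them exactly independent without changing the distribution of any step.

\begin{lemma}\label{lem:mixer}
Assume $\lambda<1$ and put $\kappa=1+b/(1-\lambda^2)$. Let $\ell\ge4$ satisfy
\begin{equation}\label{eq:long}
12\kappa^2b\lambda^{\ell-4}\le1.
\end{equation}
Then there is a distribution on the directed walks of length $\ell$, with all probabilities between $1/(2Nd^\ell)$ and $3/(2Nd^\ell)$, under which every step is a uniformly random arc and the two ends are independent.
\end{lemma}

\begin{proof}
Let $M$ be a real matrix with $\|M\|_\infty\le1/8$. Give a walk $x\,u\ldots u'z$ the weight $(1+\phi)/(Nd^\ell)$, where
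$$\phi=M(x,z)-(P^TM)(u,z)-(MP^T)(x,u')+(P^TMP^T)(u,u').$$
Then $|\phi|\le1/2$. With the rest of the walk fixed, $\phi$ has mean 0 over the in-neighbours $x$ of $u$, and also over the out-neighbours $z$ of $u'$. So the weights form a distribution in which every step is uniform.

Since $P^{\ell-2}=J+S^{\ell-2}$, the matrix whose $(x,z)$-entry is $N^2$ times the probability that the ends are $x$ and $z$ equals
$$NJ+(I-PP^T)M(I-P^TP)+R(M),$$
where
$$R(M)(x,z)=\sum_{u,u'}P(x,u)P(u',z)\,NS^{\ell-2}(u,u')\,(1+\phi).$$
Each end is uniform, so $R(M)$ has zero row and column sums. By (\ref{eq:entry}), we have $\|R(M)\|_\infty\le\frac32b\lambda^{\ell-4}$. Also by (\ref{eq:entry}), the symmetric matrices $(I-SS^T)^{-1}=\sum_{i\ge0}(SS^T)^i$ and $(I-S^TS)^{-1}$ have absolute row sums at most $\kappa$. Hence the affine map
$$M\mapsto-(I-SS^T)^{-1}R(M)(I-S^TS)^{-1}$$
sends the cube $\|M\|_\infty\le1/8$ into itself, and so has a fixed point $M$. This $M$ has zero row and column sums, and therefore
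$$(I-PP^T)M(I-P^TP)=(I-SS^T)M(I-S^TS)=-R(M).$$
Thus the ends are independent.
\end{proof}

\begin{cor}\label{cor:balanced}
If $\ell\ge 4$ satisfies (\ref{eq:long}) and $\alpha\le d/(2N)$, then every length $t\ge2\ell$ is $\alpha$-balanced.
\end{cor}

\begin{proof}
Choose $x$ and $z$ uniformly and independently. Join $x$ to $z$ and $z$ to $x$ by walks of lengths $\ell$ and $t-\ell$, drawn from the distributions of Lemma~\ref{lem:mixer} conditioned on their ends. Every step is uniform, and every closed walk has probability between $\frac14d^{-t}$ and $\frac94d^{-t}$.
\end{proof}

\begin{prop}\label{pro:obstr}
\begin{enumerate}[(a)]
\item There are infinitely many regular tournaments of order divisible by 5 with no decomposition into directed 5-cycles.
\item If all factors but one in a factorization of $K_{3[m]}^*$ are $\vec C_3$-factors, then every cycle of the remaining factor has length divisible by 3.
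\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $s$ be an odd multiple of 5. Take disjoint regular tournaments $T_0,T_1,T_2$ of order $s$, and add all arcs from $T_i$ to $T_{i+1}$ for $i\in\ZZ_3$. A directed 5-cycle uses none or three of the $3s^2$ added arcs. Covering these arcs therefore requires $2s^2$ other arcs, but there are only $3s(s-1)/2$.

(b) Index the parts by $\ZZ_3$, and call an arc forward if it goes from part $i$ to part $i+1$. Each vertex has equal forward in- and outdegree, both in $K_{3[m]}^*$ and in any $\vec C_3$-factor. The same then holds in the remaining factor, so each of its cycles has either only forward arcs or none.
\end{proof}

\section{An exact covering problem}

In Sections 4--7, $G$ and $F_1,\ldots,F_d$ satisfy the hypotheses of Theorem~\ref{thm:gen}. Constants implicit in $O$, $\Omega$, and $\Theta$, or in the word ``bounded'', depend only on $k$ and $\alpha$ unless stated otherwise. We choose a sufficiently small constant $p>0$, put $\eps=\sqrt p$, and then choose a constant $\eta>0$ sufficiently small in terms of $p$. The notation $o(\cdot)$ refers to $N\to\infty$. By Lemma~\ref{lem:linked}, we can fix a bounded $\ell_0>k^2+k$ such that (\ref{eq:long}) holds for all $\ell\ge\ell_0$.

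\subsection{Elements and pieces}

We call the indices $w\in\{1,\ldots,d\}$ {\em colours}. Each cycle of $F_w$ of length less than $2\ell_0$ is a {\em closed block} of colour $w$. Cut every other cycle of $F_w$ into directed paths with lengths in $[\ell_0,2\ell_0)$; these are the {\em open blocks} of colour $w$. A block is {\em flexible} if its length exceeds $k^2$. Every colour has $\Omega(N)$ flexible blocks.

For each $w$ we shall fix an injection from the ends of the open blocks of colour $w$ into $V$. The images of the two ends of a block are its {\em anchors}. Let $V_w$ be the set of vertices that are not anchors in colour $w$, so $|V_w|\ge N/2$. A {\em slot} is a pair $(v,w)$ with $v\in V_w$. The arcs of $G$, the slots, and the blocks are called {\em elements}, and they form the set $\E$.

A {\em piece} is a set of elements consisting of a block, say of colour $w$ and length $\ell$, together with the following.
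\begin{itemize}
\item If the block is closed: the arcs of a directed $\ell$-cycle in $G[V_w]$, and the slots $(v,w)$ for its vertices $v$.
\item If the block is open: the arcs of a directed path of length $\ell$ from its first anchor to its last, with interior in $V_w$, and the slots $(v,w)$ for its interior vertices $v$.
\end{itemize}
Let $s(Q)$ be the number of slots in a piece $Q$. A set of elements is {\em decomposable} if it is a disjoint union of pieces. If $\E$ is decomposable, then the pieces of colour $w$ form a copy of $F_w$, and these copies decompose $G$. So our aim is to prove that $\E$ is decomposable.

Consider the free abelian group with basis the colours $w$ and the symbols $v^+,v^-$ for $v\in V$. The {\em value} $\partial e$ of an element $e$ is
$$\begin{array}{ll}
x^++y^- & \mbox{for an arc } xy,\\
w-v^+-v^- & \mbox{for a slot } (v,w),\\
-\ell w & \mbox{for a closed block of colour $w$ and length } \ell,\\
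-(\ell-1)w-x^+-z^- & \mbox{for an open block of colour $w$ and length $\ell$ from $x$ to $z$.}
\end{array}$$
We identify sets with their indicator vectors and extend $\partial$ linearly. Every piece has value 0. Since $G$ is $d$-regular and each $F_w$ has order $N$, we also have $\partial\E=0$.

Vertices and colours are called {\em points}. An element {\em meets} the points that occur in its value, so each point meets at most $5N$ elements. A set of elements is {\em $\rho$-sparse} if each point meets at most $\rho N$ of its members. Given a weighting of the pieces, the {\em degree} of an element is the total weight of the pieces containing it.

\begin{lemma}\label{lem:anchors}
For any bounded $h$, the anchors can be chosen so that the following hold.
\begin{enumerate}[(a)]
\item There is a weighting $\omega_0$, with $\omega_0(Q)=\Theta(N^{-s(Q)})$ for every piece $Q$, in which all degrees are $1+O(\eps)$.
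\item Any $h$ vertices lie in $V_w$ for $\Omega(N)$ colours $w$.
\item For any $h$ colours, any pattern of length $j\in[k,2\ell_0]$, and any two vertices, there are $\Omega(N^{j-1})$ walks with this pattern and these ends whose interior vertices are distinct and lie in $V_w$ for each of the $h$ colours $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the injections uniformly and independently. Statements (b) and (c) hold in expectation, the latter by Lemma~\ref{lem:linked}. They hold with high probability by the bounded differences inequality and a union bound.

Attach to each block $\beta$ a distribution $\mu_\beta$ on walks of its length. If $\beta$ is open, use Lemma~\ref{lem:mixer}. If $\beta$ is closed and its length is $\alpha$-balanced, use the distribution given by that property. Otherwise call $\beta$ exceptional, and use the uniform distribution on closed walks. For a piece $Q$ containing the block $\beta$ of colour $w$, let $\omega_0(Q)$ be $(N/|V_w|)^{s(Q)}$ times the probability that $\mu_\beta$ traces the cycle or path of $Q$. For open $\beta$, this probability is conditioned on the ends being the anchors. These weights have the required order.

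The anchors of an open block are a uniformly random pair of distinct vertices. Given these, any $s$ other vertices lie in $V_w$ with probability $(1+o(1))(|V_w|/N)^s$. Hence the expected weight that $\beta$ places on a given cycle or path is $1+o(1)$ times its probability under $\mu_\beta$. Walks with a repeated vertex are negligible, also among those through a given arc or vertex.

It follows that each block has expected degree $1+o(1)$, whatever its anchors are. A non-exceptional block of length $\ell$ whose pieces have $s$ slots contributes $(1+o(1))\ell/(Nd)$ to the expected degree of each arc. Given that $v\in V_w$, it contributes $(1+o(1))s/|V_w|$ to the expected degree of $(v,w)$. The lengths of all blocks sum to $Nd$, and the numbers $s$ for colour $w$ sum to $|V_w|$. An exceptional block contributes $O(N^{-2})$ and $O(1/N)$, respectively, and each colour has at most $\eps N$ of them. So all expected degrees are $1+O(\eps)$.

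The degree of an arc is a sum of $d$ independent terms of size $O(1/N)$. The degree of a slot or block, under the conditioning above, depends on one random permutation, and a transposition changes it by $O(1/N)$. Thus with high probability all degrees are within $o(1)$ of their expectations.
\end{proof}

\begin{lemma}\label{lem:hit}
Let the pieces have non-negative weights $O(N^{-s(Q)})$. Let $e$ be an element, and let $B$ be a $\rho$-sparse set containing neither $e$ nor, if $e$ is an arc, its reverse. Then the pieces that contain $e$ and intersect $B$ have total weight $O(\rho)$. In particular, the pieces containing two given elements that do not form a digon have total weight $O(1/N)$.
\end{lemma}

\begin{proof}
To specify a piece containing $e$, choose its block and then the vertices of its slots. If $e$ is a block, there is one choice of block and no slot vertex is fixed. If $e$ is a slot, or an arc at an anchor of the block, there are $O(N)$ choices of block, all meeting one point, and one slot vertex is fixed. Otherwise there are $O(N^2)$ choices of block and two slot vertices are fixed. In each case this gives the bound $O(1)$ on the total weight.

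Suppose the piece contains $f\in B$. If $f$ meets a slot vertex that is not fixed, that vertex has only $O(\rho N)$ choices. Otherwise $f$ is the block, a slot of a fixed vertex, or an arc between a fixed vertex and an anchor. Each of these reduces the bound on the number of blocks by a factor $O(\rho)$, because each point meets $O(N)$ blocks and each vertex anchors at most two blocks of each colour.
\end{proof}

\subsection{Constructions and obstacles}\label{sec:constr}

A {\em construction} starts from a bounded set of {\em given} points and performs a bounded number of steps of the following kinds.
\begin{enumerate}[(S1)]
\item Choose a vertex that lies in $V_w$ for some specified colours $w$.
\item Choose a colour $w$ such that $V_w$ contains some specified vertices.
\item Choose a walk as in Lemma~\ref{lem:anchors}(c).
\item Choose a flexible block of a specified colour.
\item Choose a piece containing a specified block.
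\end{enumerate}
The vertices, colours, and blocks chosen in a step are {\em new}. They must be distinct from each other and from those already present. The anchors of a block count as present along with the block. The sizes of all our constructions depend only on $k$ and $\ell_0$, so we fix the anchors by one application of Lemma~\ref{lem:anchors} with $h$ large enough. Then a step with $t$ new objects has $\Theta(N^t)$ outcomes.

An element is {\em fresh} if it is a new block, or if it is an arc or slot joining a new point to a point that was already present or was chosen in the same step.

A {\em $\rho$-obstacle} consists of a $\rho$-sparse set of elements and at most $\rho N$ points. A construction {\em avoids} the obstacle if the obstacle contains no fresh element, no new point, and no anchor of a new block. In each step, only a proportion $O(\rho)$ of the outcomes violates this. So if $\rho$ is small enough, we can run any of our constructions by choosing, at each step, uniformly among the outcomes that avoid the obstacle. Each outcome of a step with $t$ new objects then has probability $O(N^{-t})$.

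Two constructions will be used repeatedly. Let $R$ be a directed path in $G[V_w]$ from $x$ to $z$, of length $j$ with $0\le j\le k^2-k+1$. Choose a flexible block of colour $w$, say of length $\ell$. If it is closed, join $z$ to $x$ by a directed path of length $\ell-j\ge k$. If it is open, join its first anchor to $x$, and $z$ to its last anchor, by directed paths of lengths $k$ and $\ell-j-k\ge k$. The block, the arcs of these paths, and the slots of their interior vertices form a {\em frame} for $R$. All its elements are fresh. Together with the arcs of $R$ and the slots of its vertices, the frame forms a piece. The same is true for any other path in $G[V_w]$ with the same ends and length that avoids the new vertices.

Second, we can construct a {\em piece through} any element $e$ in which all other elements are fresh. For a block, use (S5). For a slot $(v,w)$, use a frame for the trivial path $v$. For an arc, choose a new colour and then a frame.

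\section{Some useful trades}

A {\em signed set} is a vector $\chi\in\{0,\pm1\}^{\E}$; its positive and negative parts are the sets $\chi^+$ and $\chi^-$.

\begin{lemma}\label{lem:objects}
Let $y$ be a colour $w$ or a vector $x^++z^-$, where $x=z$ is allowed. There are constructions, with the points of $y$ given, that produce
\begin{enumerate}[(a)]
\item a signed set of fresh arcs and slots with value $y$; and
\item a set of fresh elements with value $y$, and one with value $-y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y=x^++z^-$, choose an alternating walk $x\to\cdot\leftarrow\cdots\to z$ of odd length $k+1$. Give its forward arcs the sign $+$ and its backward arcs the sign $-$. For $y=w$, choose a new vertex $v\in V_w$, and add the slot $(v,w)$ to a signed set with value $v^++v^-$. This proves (a).

For (b), take this signed set or its negative, and replace each negative element $e$ with the other elements of a piece through $e$. These have total value $-\partial e$.
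\end{proof}

A {\em trade} for $\chi$ is a set $T$, disjoint from $\chi^+\cup\chi^-$, such that $T\cup\chi^+$ and $T\cup\chi^-$ are both decomposable. If $U$ and $U'$ are decomposable, then $U\cap U'$ is a trade for $U-U'$.

Trades can be added. Suppose that $\chi=\sum\chi_i$, where each element lies in at most one $\chi_i^+$ and at most one $\chi_i^-$. Suppose also that the $\chi_i$ have trades that are disjoint from each other and from all the $\chi_j$. Then these trades, together with the elements that cancel in the sum, form a trade for $\chi$. In the next proof all cancelling elements are fresh, and disjointness holds because each trade is built with its own new points and blocks.

\begin{prop}\label{pro:trade}
Let $\chi$ be a signed set of bounded size with $\partial\chi=0$. There is a construction, with the points met by $\chi$ given, that produces a trade for $\chi$ consisting of fresh elements.
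\end{prop}

\begin{proof}
We begin with a way of exchanging one vertex for another. Let $v,v'\in V_w$ be distinct, and put $r=k/2$. Choose two alternating walks of length $k$,
$$v=x_0\to y_1\leftarrow x_1\to\cdots\to y_r\leftarrow x_r=v',$$
$$v=u_0\leftarrow z_1\to u_1\leftarrow\cdots\leftarrow z_r\to u_r=v',$$
with interiors in $V_w$. Let
$$M=\{z_iu_{i-1},\,x_{i-1}y_i:1\le i\le r\},\qquad M'=\{z_iu_i,\,x_iy_i:1\le i\le r\}.$$
For $1\le i<r$, choose directed paths of length $k$ in $G[V_w]$ from $u_i$ to $x_i$ and from $y_i$ to $z_{i+1}$. Together with $M$, these form a directed path from $z_1$ to $y_r$ of length $k^2-k$. Together with $M'$, they form another such path, whose vertex set differs only in that $v$ is replaced by $v'$. Adding a common frame, we obtain pieces $Q_w$ and $Q_w'$, with $Q_w\cap Q_w'$ fresh, such that
\begin{equation}\label{eq:zigzag}
Q_w-Q_w'=(v,w)-(v',w)+M-M'.
\end{equation}

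\smallskip
{\sc Case 1:} $\chi=(v,w)+(v',w')-(v',w)-(v,w')$. Choose the two alternating walks with interiors in $V_w\cap V_{w'}$. Carry out the rest of the above construction separately for $w$ and $w'$. The disjoint unions $Q_w\cup Q'_{w'}$ and $Q'_w\cup Q_{w'}$ both contain $M\cup M'$, and by (\ref{eq:zigzag}) their difference is $\chi$. Their intersection is the required trade.

\smallskip
{\sc Case 2:} $\chi$ contains only slots. Regard slots as edges between vertices and colours. Every point meets equally many positive and negative edges, so $\chi$ splits into cycles
$$\sum_i\big((v_i,w_i)-(v_i,w_{i-1})\big),$$
each with distinct $v_i$, distinct $w_i$, and cyclic indices. For each cycle, choose a new vertex $u\in\bigcap_iV_{w_i}$. The cycle is then the sum of the signed sets
$$(v_i,w_i)+(u,w_{i-1})-(v_i,w_{i-1})-(u,w_i),$$
to which Case 1 applies. Each fresh slot $(u,w_i)$ occurs once with each sign.

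\smallskip
{\sc Case 3:} $\chi$ contains only arcs. Then $\chi^+$ and $\chi^-$ have the same outdegrees and the same indegrees. So there are a bijection $e\mapsto e'$ from $\chi^+$ to $\chi^-$ that preserves tails, and a permutation $\sigma$ of $\chi^+$ such that $\sigma(e)$ has the same head as $e'$.

Choose a new vertex $z$, and for each $e\in\chi^+$ choose a directed path $R_e$ of length $k$ from the head of $e$ to $z$. Next, for each $e\in\chi^+$ choose a new colour $w_e$ such that $V_{w_e}$ contains $z$, these paths, and all given vertices. The paths $eR_e$ and $e'R_{\sigma(e)}$ have the same ends and the same length $k+1\le k^2-k+1$. A common frame of colour $w_e$ extends them to pieces $Q_e$ and $Q_e'$.

The unions $U=\bigcup Q_e$ and $U'=\bigcup Q'_e$ are both disjoint unions, and each contains every arc of every $R_e$. Hence $U-U'=\chi+\chi'$, where $\chi'$ is a signed set of fresh slots. We have $\partial\chi'=0$. Now add the trade $U\cap U'$ for $U-U'$ to a trade for $-\chi'$ from Case 2.

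\smallskip
{\sc Case 4:} $\chi$ contains no blocks. Since $\partial\chi=0$, the signed number of slots at each colour is 0. So the signed numbers of slots at the vertices sum to 0, and form a bounded sum of differences $v-v'$. For each difference, choose a new colour $w$ with $v,v'\in V_w$, and subtract the signed set (\ref{eq:zigzag}) from $\chi$. What remains has value 0, and its signed number of slots at every point is 0. Its slots and its arcs therefore have value 0 separately, and Cases 2 and 3 apply.

\smallskip
{\sc Case 5:} $\chi$ is arbitrary. For each block $\beta$ in $\chi$, construct a piece through $\beta$ and subtract it from $\chi$ with the sign of $\beta$. The empty set is a trade for a piece or its negative, and Case 4 applies to what remains.
\end{proof}

\section{Factorization of $G$: the absorber}

We shall carry out many constructions with disjoint results, using the following bookkeeping.

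\begin{lemma}\label{lem:greedy}
Suppose that $O(\theta^2N^2)$ constructions are to be carried out, with each point given in $O(\theta N)$ of them, and that $B$ is an $O(\theta)$-sparse set. Perform them in turn, each avoiding the obstacle formed by $B$, the elements used so far, and the points that have already occurred at least $\theta N$ times as new points or as anchors of new blocks. Then this is always an $O(\theta)$-obstacle.
\end{lemma}

\begin{proof}
Only $O(\theta N)$ points can occur $\theta N$ times. Every point takes part in $O(\theta N)$ constructions, each of which uses a bounded number of elements.
\end{proof}

\begin{prop}\label{pro:absorber}
Let $X\subseteq\E$ be $6p$-sparse. There is an $O(\sqrt p)$-sparse set $Y\subseteq\E\setminus X$ such that $Y\cup Z$ is decomposable for every $Z\subseteq X$ with $\partial Z=0$.
\end{prop}

\begin{proof}
We first build an auxiliary digraph, whose vertices and arcs we call {\em nodes} and {\em wires}. The elements of $X$ will be among the nodes, and each wire will be labelled by a vector. Given $Z\subseteq X$ and an integer multiplier on each wire, a wire {\em carries} its label times its multiplier. The {\em balance} at a node is what its incoming wires carry, minus what its outgoing wires carry, plus its value if it belongs to $Z$. The balances always sum to $\partial Z$. We require the following.
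\begin{enumerate}[(A)]
\item There are $O(pN^2)$ nodes, and their degrees are bounded.
\item Every label is a sum of at most two vectors of the form $\pm w$ or $\pm(x^++z^-)$, and every point occurs in $O(\sqrt pN)$ labels.
\item Whenever $\partial Z=0$, there are bounded multipliers for which all balances are 0.
\end{enumerate}
The wires come in three groups, none of which depends on $Z$. Along with each group we give its multipliers for a set $Z$ with $\partial Z=0$.

\smallskip
{\sc Group 1.} Put $t=\lceil\sqrt pN\rceil$. Take $H_0\subseteq V$ of size $t$, and a map $\phi:V\to H_0$ with fibres of size $O(1/\sqrt p)$. Let $\Phi$ be the linear map with $\Phi v^\pm=\phi(v)^\pm$ and $\Phi w=0$. For each basis vector $a$, place a copy of the graph from Lemma~\ref{lem:flow} on the elements of $X$ whose value involves $a$, and label its wires $a-\Phi a$. Each point occurs in $O(pN/\sqrt p)$ of these labels.

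The coefficients of $a$ in the values of the elements of $Z$ are bounded and sum to 0. By Lemma~\ref{lem:flow}(a), there are bounded multipliers whose net outflow is this coefficient at each element of $Z$, and is 0 at the other nodes. The balance is now $\Phi\partial e$ at each $e\in Z$, and 0 at each $e\in X\setminus Z$.

\smallskip
{\sc Group 2.} Write $[i,j]=i^++j^-$. For each $e\in X$, the vector $\Phi\partial e$ is 0 or has the form $\pm[i,j]$ with $i,j\in H_0$. Each $i$ and each $j$ occurs for $O(t)$ elements, and $|X|=O(t^2)$. Take a set $H$ with $H_0\subseteq H\subseteq V$ and $|H|=Ct$, where $C$ is a large bounded integer. For each $e$ with $\Phi\partial e=\pm[i,j]$ in turn, choose $u,u'\in H\setminus H_0$ so that none of the pairs $(i,u)$, $(u',j)$, $(u',u)$ has been used before. This is possible because only $O(Ct^2)$ of the $(C-1)^2t^2$ choices are excluded.

Add a node for each pair in $H\times H$. Add wires from $e$ to its three pairs, labelled $[i,u]$, $[u',j]$, and $[u',u]$. Since
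$$[i,j]=[i,u]+[u',j]-[u',u],$$
multipliers in $\{0,\pm1\}$ make the balance 0 at every node of $X$. The balance at $(i,j)\in H\times H$ becomes $E_{ij}[i,j]$ for a matrix $E$ with entries in $\{0,\pm1\}$. The balances sum to 0, so $E$ has zero row and column sums.

\smallskip
{\sc Group 3.} Place the graph $\Gamma_{|H|}$ on $H$, and let $D$ be its incidence matrix. For each ordered pair $(\gamma,\gamma')$ of its edges, add a node. Add wires to this node from the four nodes $(i,j)$ with $i\in\gamma$ and $j\in\gamma'$, labelled $[i,j]$.

Applying Lemma~\ref{lem:flow}(a) to the columns of $E$, we write $E=DM$ with $M$ integral and $\|M\|_\infty\le1$. Then $D(M\one)=E\one=0$. By Lemma~\ref{lem:flow}(b), $M\one$ is a sum of $|H|$ vectors in the kernel of $D$ with entries in $\{0,\pm1\}$. Subtract one of these from each column of $M$. This gives $M'$ with $E=DM'$, $M'\one=0$, and $\|M'\|_\infty\le2$. Applying Lemma~\ref{lem:flow}(a) to the rows of $M'$, we obtain
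$$E=DM''D^T \qquad\mbox{with $M''$ integral and } \|M''\|_\infty\le2.$$
Give the wire from $(i,j)$ to $(\gamma,\gamma')$ the multiplier $D_{i\gamma}M''_{\gamma\gamma'}D_{j\gamma'}$. The balance at $(i,j)$ becomes 0. The balance at $(\gamma,\gamma')$ is also 0, because the columns of $D$ have sum 0. Thus (A)--(C) hold.

\smallskip
We now turn the wires into sets of elements. Let $c$ be the bound on the multipliers. For each wire, with label $y$, construct $c$ pairs of sets, one set in each pair having value $y$ and the other $-y$. By Lemmas~\ref{lem:objects}(b) and \ref{lem:greedy}, with $\theta=\sqrt p$, these sets can be chosen disjoint from each other and from $X$, with an $O(\sqrt p)$-sparse union $Y_1$.

The {\em cell} of a node is the union of the sets belonging to its wires, together with the node itself if it lies in $X$. Cells have bounded size, and each element lies in at most two cells. For each cell and each of its subsets $U$ with $\partial U=0$, construct a trade $T$ for $U$, so that $T$ and $T\cup U$ are decomposable. By Proposition~\ref{pro:trade} and Lemma~\ref{lem:greedy}, these trades can be chosen disjoint from each other and from $X\cup Y_1$, with an $O(\sqrt p)$-sparse union $Y_2$. Put $Y=Y_1\cup Y_2$.

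Let $Z\subseteq X$ have value 0, and take the multipliers from (C). Assign each element of $Z$ to its own node. For a wire with multiplier $q$, split $|q|$ of its pairs between its two ends, so that the head receives the value that the wire carries and the tail receives its negative. Assign the other pairs entirely to the head. Each node receives a subset $U$ of its cell whose value is its balance, which is 0. Decompose each such $U$ together with its trade, and decompose every other trade by itself. This decomposes $Y\cup Z$.
\end{proof}

\section{Factorization of $G$: covering the other elements}

For each element $e$, let $Q_e$ be the random piece through $e$ from Section~\ref{sec:constr}, constructed with no obstacle.

\begin{lemma}\label{lem:reserve}
There is a $6p$-sparse set $X\subseteq\E$ with $\|\partial X\|_\infty=o(N)$ such that, for every element $e$, the probability that $Q_e\setminus\{e\}\subseteq X$ is at least $p^{4\ell_0}/2$.
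\end{lemma}

\begin{proof}
Include each element in $X$ independently with probability $p$. The first two properties hold with high probability by Chernoff's bound, since $\partial\E=0$. The probability in the last property is a function of $X$ with mean at least $p^{4\ell_0}$. Changing the status of an element $f\ne e$ changes it by at most $\Pr(f\in Q_e)$. These numbers are $O(1/N)$ and have bounded sum, so the bounded differences inequality applies.
\end{proof}

Fix such an $X$, take $Y$ from Proposition~\ref{pro:absorber}, and put $B=X\cup Y$. Then $B$ is $O(\eps)$-sparse. Taking $Z=\emptyset$ in that proposition shows that $\partial Y=0$. Call a piece {\em available} if it is disjoint from $B$. By constructing a piece through an arc while avoiding $B$, we see that:
\begin{enumerate}[$(*)$]
\item if the available pieces have weights $\Theta(N^{-s(Q)})$, then those with flexible blocks contribute $\Omega(1)$ to the degree of every arc outside $B$.
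\end{enumerate}

\begin{lemma}\label{lem:boost}
The available pieces have a weighting $\omega$, with $\omega(Q)=\Theta(N^{-s(Q)})$, in which every element outside $B$ has degree $1+o(1)$.
\end{lemma}

\begin{proof}
Restrict $\omega_0$ to the available pieces. By Lemma~\ref{lem:hit}, the elements outside $B$ have degree $1+O(\eps)$, except possibly the arcs whose reverse lies in $B$. These arcs form an $O(\eps)$-sparse set. By $(*)$, each such arc $e$ has degree $t_e$ with $\Omega(1)\le t_e\le1+O(\eps)$. For all these arcs simultaneously, add to each available piece containing $e$ its weight multiplied by $1/t_e-1$. By Lemma~\ref{lem:hit}, all degrees outside $B$ are now $1+O(\eps)$. Next, rescale the pieces of each block outside $B$ so that this block has degree exactly 1.

The resulting weighting $\omega_1$ still has weights $\Theta(N^{-s(Q)})$. Let $\xi(e)$ be 1 minus the degree of $e$ for $e\notin B$, and let $\xi=0$ on $B$. Then $\xi$ is supported on arcs and slots, and
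$$\|\xi\|_\infty=O(\eps),\qquad \partial\xi=\partial\E-\partial B=-\partial X.$$

For any vertex $u$, every vector $y$ in the span of the values satisfies
\begin{equation}\label{eq:hub}
y=\sum_wy_w\,w+\sum_vy_{v^+}(v^++u^-)+\sum_vy_{v^-}(u^++v^-)-\Big(\sum_vy_{v^+}\Big)(u^++u^-).
\end{equation}
Let $e\notin B$ be an arc or slot. Choose $u$ uniformly at random, and expand $y=\partial e$ in this way, obtaining at most four terms with coefficients $\pm1$. Replace the vector in each term by an independent random signed set from Lemma~\ref{lem:objects}(a), constructed so as to avoid $B$. Its distribution depends only on that vector. Call the resulting sum $\pi_e$, so that $\partial(e-\pi_e)=0$.

The expectation $\EE\pi_e$ depends linearly on $\partial e$. Hence $\sum_e\xi(e)\EE\pi_e$ is obtained by making the same substitution in (\ref{eq:hub}) with $y=\partial\xi$ and taking the expectation. In the first three sums, the coefficients are $o(N)$. After averaging over $u$, the signed set for the term indexed by $w$ or $v$ contains a given element with probability $O(1/N)$ if that element meets $w$ or $v$, and $O(N^{-2})$ otherwise. In the last term, the coefficient is $o(N^2)$ and the probability is $O(N^{-2})$. Therefore
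\begin{equation}\label{eq:small}
\Big\|\sum_e\xi(e)\,\EE\pi_e\Big\|_\infty=o(1).
\end{equation}

Call the outcome {\em good} if $u$, the points of $e$, and the new points are all distinct. In that case $e-\pi_e$ is a signed set, and we construct a random trade for it that avoids $B$. The two decompositions of the trade express $e-\pi_e$ as a signed sum $\psi_e$ of available pieces. For other outcomes, put $\psi_e=0$. Define
$$\omega=\omega_1+\sum_e\xi(e)\,\EE\psi_e.$$

To estimate this sum, regard the two points of $e$, the vertex $u$, and all new objects as variables. There are boundedly many possible sequences of steps. If such a sequence has $T$ variables, each variable has at most $N$ values, and each complete assignment has probability $O(N^{2-T})$ given $e$. Thus, summed over all $e$, the probability of an event that imposes $j$ independent equations on the variables is $O(N^{2-j})$.

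A specified element occurring in $e-\pi_e$ fixes two variables, and an outcome that is not good imposes a third equation. So omitting those outcomes changes each degree by only $O(1/N)$. By (\ref{eq:small}), all degrees of $\omega$ outside $B$ are $1+o(1)$.

Finally, a specified piece $Q$ occurring in $\psi_e$ fixes $s(Q)+2$ variables: its colour, its block, and the vertices of its slots. Hence
$$|\omega(Q)-\omega_1(Q)|=O(\eps N^{-s(Q)}).$$
Since $\eps$ is small, $\omega(Q)=\Theta(N^{-s(Q)})$.
\end{proof}

\begin{lemma}\label{lem:nibble}
There are pairwise disjoint available pieces that cover all of $\E\setminus B$ except an $O(\eta)$-sparse set.
\end{lemma}

\begin{proof}
We first deal with digons, which are the only pairs that can have large codegree. For a digon $D$ disjoint from $B$, let $q_D$ be the total weight under $\omega$ of the pieces whose cycle is $D$. By $(*)$, we have $q_D\le1-\Omega(1)$. Mark each such $D$ independently with probability $q_D+\eta$. Keep a piece whose cycle is a digon if that digon is marked. Keep any other piece if none of its arcs lies in a marked digon. Divide the weight of each kept piece by the probability of keeping it, which is $\Omega(\eta)$, and call the new weighting $\omega'$. Treat each marked digon as a single element.

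For a point $x$, let $n_x=\Omega(N)$ be the number of elements of $\E\setminus B$ meeting $x$, and let $f_x(Q)$ be the number of elements of $Q$ meeting $x$. In these two counts a digon is still two arcs. The expected degree under $\omega'$ of a block, a slot, or an arc in no such digon is $1+o(1)$. A marked digon has degree at most 1. An arc whose digon $D$ is unmarked has conditional expected degree
$$\frac{1-q_D+o(1)}{1-q_D-\eta}=1+O(\eta).$$
Also, $\sum_Q\omega'(Q)f_x(Q)$ has expectation $(1+o(1))n_x$.

In the rest of this paragraph the implicit constants may depend on $\eta$. By Lemma~\ref{lem:hit}, each mark, other than that of an arc's own digon, changes a degree by $O(1/N)$, and these bounds sum to $O(1)$. For $\sum_Q\omega'(Q)f_x(Q)$, the corresponding bounds are $O(1)$ and sum to $O(N)$. All codegrees are $O(1/N)$. By the bounded differences inequality, we can fix the marks so that all degrees are within $o(1)$ of the expectations above, and all the sums are within $o(N)$.

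Now select each kept piece $Q$ independently with probability $\sqrt N\,\omega'(Q)$. By Chernoff's bound, with high probability the selected pieces form a hypergraph $H$ with maximum degree at most $\Delta=(1+O(\eta))\sqrt N$, maximum codegree at most $\log^2N$, and $f_x(H)=(1+o(1))n_x\sqrt N$ for all points $x$. Make $H$ uniform by adding vertices of degree 1. Theorem~\ref{thm:EGJ} then gives a matching $M$ with $f_x(M)\ge(1-O(\eta))n_x$ for all $x$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and conclusion}

We first assemble the results of Sections 4--7.

\medskip
\noindent{\sc Proof of Theorem~\ref{thm:gen}.}
Take the pieces from Lemma~\ref{lem:nibble}. They leave $O(\eta N^2)$ elements of $\E\setminus B$ uncovered. We cover these elements $e$ one at a time, each by an outcome of $Q_e$ whose other elements lie in $X$. We use Lemma~\ref{lem:greedy} with $\theta=\sqrt\eta$, starting from the empty obstacle. At each stage, $Q_e$ fails to avoid the current obstacle with probability $O(\sqrt\eta)$. By Lemma~\ref{lem:reserve}, its other elements lie in $X$ with probability at least $p^{4\ell_0}/2$. Since $\eta$ is small in terms of $p$, a suitable outcome exists.

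The uncovered elements now form a set $Y\cup Z$ with $Z\subseteq X$. As $\E$, $Y$, and all pieces have value 0, so does $Z$. By Proposition~\ref{pro:absorber}, $Y\cup Z$ is decomposable. Hence $\E$ is decomposable, and $G$ admits an $(F_1,\ldots,F_d)$-factorization.
\hfill\framebox[2.2mm]{ }

\bigskip
\noindent{\sc Proof of Theorem~\ref{thm:main}.}
We verify the hypotheses of Theorem~\ref{thm:gen} in each case. Note that an $\alpha$-balanced length is $\alpha$-abundant.

\smallskip
{\sc Case} (i). Take $k=2$ and $\alpha=\min\{\delta,1/3\}$. Any two vertices of $K_{n[m]}^*$ have at least $N/3$ common neighbours, so the digraph is $(2,\alpha)$-linked. Its non-zero eigenvalues are $d=m(n-1)$ and $-m$, the latter with multiplicity $n-1$. So for $\ell\ge2$, the number of closed walks of length $\ell$ is
$$d^\ell+(n-1)(-m)^\ell\ge\tfrac34d^\ell\ge(N/3)^\ell.$$
The digraph is arc-transitive, so the uniform distribution on these walks shows that every $\ell\ge2$ is $\alpha$-balanced.

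\smallskip
{\sc Case} (ii). Take $k=4$ and $\alpha=1/40$. Here $d=(N-1)/2$ and $b=1+o(1)$. Let $A$ be the adjacency matrix. The matrix $A-A^T$ is skew-symmetric, so its non-zero eigenvalues come in pairs $\pm i\mu$. The squares of its entries sum to $N(N-1)$, and hence $\mu^2\le N(N-1)/2$. On the space orthogonal to $\one$, we have $2A=A-A^T-I$. It follows that $\lambda^2\le\frac12+o(1)$.

By (\ref{eq:entry}), any two vertices are joined by at least
$$(1-b\lambda^2)d^4/N\ge\big(\tfrac1{32}-o(1)\big)N^3$$
walks of each pattern of length 4. So $G$ is $(4,\alpha)$-linked, and every length $\ell\ge4$ is $\alpha$-abundant by Lemma~\ref{lem:linked}. The length 3 is also $\alpha$-abundant, since $G$ has $N(N^2-1)/24$ directed triangles. Finally, $\kappa\le3+o(1)$, and (\ref{eq:long}) holds for $\ell=18$ because $12\cdot9\cdot2^{-7}<1$. By Corollary~\ref{cor:balanced}, every length at least 36 is $\alpha$-balanced.

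\smallskip
{\sc Case} (iii). Here $b\le1/\delta$ and $\lambda\le1-\delta$. Choose an even $k$ with $(1-\delta)^{k-2}\le\delta/2$. By (\ref{eq:entry}), $G$ is $(k,\alpha)$-linked for $\alpha=\delta^k/2$. Choose $\ell$, depending only on $\delta$, such that (\ref{eq:long}) holds. By Corollary~\ref{cor:balanced}, we may take $g=\max\{2\ell,k^2+1\}$.
\hfill\framebox[2.2mm]{ }

\bigskip
The next corollary contains Theorem~\ref{thm:KO}.

\begin{cor}
Let $0<\nu\le\tau\le\delta/4$. There is a constant $g$ such that every sufficiently large $d$-regular robust $(\nu,\tau)$-outexpander with $d\ge\delta N$ admits an $(F_1,\ldots,F_d)$-factorization whenever no $F_w$ has a cycle of length less than $g$.
\end{cor}

\begin{proof}
Consider the bipartite graph with edges $x^+y^-$ for the arcs $xy$. Its second largest eigenvalue is $\lambda d$. Let $U,U'\subseteq V$ satisfy $|U|+|U'|\le N$, and let $c$ be the number of edges leaving the set $\{u^+:u\in U\}\cup\{u^-:u\in U'\}$.

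If $|U|$ and $|U'|$ differ by at least $\nu N/2$, then $c\ge d\nu N/2$. Assume they differ by less. If $|U|\le\tau N$, then both sets have size at most $d/2$, so $c\ge d(|U|+|U'|)/2$. Otherwise, robust expansion gives at least $\nu N/2$ vertices outside $U'$ with at least $\nu N$ in-neighbours in $U$, so $c\ge\nu^2N^2/2$.

In all cases, $c\ge\nu^2d(|U|+|U'|)/2$. Cheeger's inequality \cite{Chu} gives $\lambda\le1-\nu^4/8$, and Theorem~\ref{thm:main}(iii) applies.
\end{proof}

The case $n=2$, which is excluded from Theorem~\ref{thm:main}(i), is elementary when all factors are isomorphic to one directed 2-factor $F$. The cycle lengths of $F$ must be even. Let $\sigma$ be a permutation of $\ZZ_m$ whose cycle lengths are their halves. For $s\in\ZZ_m$, the paths $x_i\,y_{i+s}\,x_{\sigma(i)}$ with $i\in\ZZ_m$ form a copy of $F$, and these $m$ copies decompose $K_{2[m]}^*$.

For lists of non-isomorphic factors, Proposition~\ref{pro:obstr}(b) shows that the hypothesis in Theorem~\ref{thm:main}(i) cannot simply be deleted. For isomorphic factors, we expect that it can.

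\begin{conj}\label{conj}
If $n\ge3$ and $mn$ is sufficiently large, then $K_{n[m]}^*$ decomposes into copies of any directed 2-factor of order $mn$.
\end{conj}

Our results concern large orders, and we have not estimated $N_0$. For large orders, the following parts of Problem~\ref{prob} are not settled here:
\begin{enumerate}[(i)]
\item Conjecture~\ref{conj} for factors in which almost all vertices lie on cycles of length 2, 3, or 4; and
\item the least constant that can replace 36 in Theorem~\ref{thm:main}(ii), which we have shown to lie between 6 and 36.
\end{enumerate}

\end{document}
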